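\documentclass{amsart}
\title{Higher cohomology operations do not form a differential algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\map}{map}

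\begin{document}

\begin{abstract}
Baues proved that secondary mod $p$ cohomology operations form a differential graded algebra, and conjectured the same in every higher order, with the aim of computing all Adams differentials algebraically.
We show that the conjecture is false at every prime.
The category of mod $p$ Eilenberg--Mac~Lane spectra, with mapping spaces truncated above dimension $n$, has a differential graded model if and only if $n\le 2p-3$, and in that range there is a model over $\Z/p^{n+1}$.
For $p=2$ the obstruction is a braiding: the endomorphisms of the arrow $\Sq^2$ form a symmetric monoidal groupoid that is not strictly symmetric.
At this prime we show moreover that no differential algebra with the homology of the tertiary operations has the correct triple Massey products.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A structure whose laws hold only up to coherent homotopy is hard to compute with, so one tries first to trade it for an equivalent structure in which they hold exactly.
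The structure that interests us is formed by the stable cohomology operations of all orders.
Homotopy classes of maps between suspensions of the Eilenberg--Mac~Lane spectrum $H=H\F_p$ make up the Steenrod algebra $A$, which governs the $E_2$-term of the Adams spectral sequence.
The differentials depend on the \emph{spaces} of such maps.
Each of these spaces can be modelled by a topological vector space, and composition can be made linear in one variable, but in the other it is then linear only up to homotopy.
To strictify the operations is to make composition bilinear.

Write $\cE_n$ for the category of finite sums of suspensions of $H$, with mapping spaces truncated above dimension $n$.
Thus $\cE_0$ records the primary operations, $\cE_1$ the secondary ones, and $\cE_2$ the tertiary ones.
Baues~\cite{baues:book} showed that $\cE_1$ is modelled by a bigraded differential algebra over $\Z/p^2$, and computed that algebra.
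Together with~\cite{bj} this gave an algorithm for the Adams differential $d_2$, which was developed further by Nassau~\cite{nassau} and Chua~\cite{chua}.
Baues then conjectured that such a differential algebra exists in every order, so that the later differentials could be found in the same way~\cite{baues:conj}.
The problem reappears in his work with Blanc~\cite{bb} as the \emph{strictification conjecture}.

\begin{rmk}\label{rmk:form}
The two sources use different combinatorial structures, namely higher track categories and algebras of cubical balls.
Both are extracted from $\cE_n$, and we take $\cE_n$ itself as the object to be strictified.
An equivalence of the extracted structures could conceivably be easier to obtain.
For $p=2$ we exclude this as well, by an argument that uses only the homotopy groups of the mapping spaces, their products, and triple Toda brackets.
For odd $p$ our negative result concerns $\cE_n$ only.
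\end{rmk}

Baues and Frankland extended the case $n=1$ to integral operations~\cite{bf:dg}.
They also analysed the higher failure of bilinearity and extracted from it a derivation of the mod $2$ Steenrod algebra of degree $-2$~\cite{bf:dist}; this is the closest precursor of our obstruction that we know.
We are not aware of an earlier proof or disproof of the conjecture for any $n\ge2$.
Our purpose is to decide it for all $n$ and $p$.
The answer is that $\cE_n$ has a differential graded model exactly when $n\le 2p-3$, and then it has one over $\Z/p^{n+1}$ (Theorem~\ref{thm:main}).
So at the prime $2$, Baues's theorem cannot be extended by even one step.

It is classical that the category of all spectra has no differential graded model.
The first $p$-torsion element in the stable stems is an obstruction, as exploited for example by Schwede~\cite{schwede}; see also~\cite{bp,ds} for comparisons of differential algebras with ring spectra.
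That element, however, acts as zero on every mapping spectrum of $\cE_n$.
Each mapping space, taken alone, is as strict as it could be.

We get around this with an idea of Shulman~\cite{shulman}.
To show that a certain pseudoalgebra is not equivalent to a strict one, he restricts to a degenerate situation in which the structure amounts to a braided monoidal category, and observes that strictness would make the braiding trivial.
Our braided category consists of the homotopy commutative squares from the arrow $\Sq^2$ to itself, with direct sum of squares as the tensor product.
It is a mere groupoid, but its morphisms are two-dimensional homotopies, so it sees $\cE_2$ and not just $\cE_1$.
Its braiding is nontrivial, whereas in a differential graded category it would be the identity.
At odd primes the same construction applies to $P^1$, with a higher symmetry in place of the braiding.

In \S\ref{sec:additive} we fix the meaning of strictification.
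The obstruction is constructed in \S\ref{sec:arrows}, and the strict models for $n\le 2p-3$ in \S\ref{sec:low}.
In \S\ref{sec:massey} we attach an invariant to differential models of the secondary mod $2$ operations, and show, using the Fano plane, that triple Massey products determine it.
The main theorem is proved in \S\ref{sec:main}, where this invariant gives a second and stronger disproof at the prime $2$.

\section{Strictification of additive categories}
\label{sec:additive}

We use the language of $\infty$-categories.
If $\cC$ is additive, every product-preserving functor from $\cC$ to spaces has an essentially unique product-preserving lift to connective spectra~\cite[\S2]{ggn}.
Hence the mapping spaces of $\cC$ underlie connective spectra $\cC(X,Y)$, which are invariants of the bare $\infty$-category, and additive functors act on them by maps of spectra.
We write $\cC_n$ for the additive $\infty$-category obtained by replacing each mapping space by its $n$th Postnikov section.

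By a \textbf{dg-category} we mean a category enriched in non-negatively graded chain complexes of abelian groups.
Adjoining finite sums to a dg-category $B$ and applying the Dold--Kan correspondence gives an additive $\infty$-category $B^\oplus$.
By the uniqueness just quoted, its mapping spectra are naturally the Eilenberg--Mac~Lane spectra of the hom-complexes.
A \textbf{bigraded differential algebra} is a graded ring $(B^k)_{k\in\Z}$ in such chain complexes.
We regard it as the dg-category whose objects are the integers, with $B(k,l)=B^{l-k}$.

\begin{defn}
A \textbf{strictification} of an additive $\infty$-category $\cC$ is a dg-category $B$ with an equivalence of $\infty$-categories $B^\oplus\simeq\cC$.
\end{defn}

Let $\cE$ be the full subcategory of spectra on the finite sums of the $\Sigma^kH$, for $k\in\Z$.
Then
\begin{equation}\label{eq:pi}
\pi_i\,\cE(\Sigma^kH,\Sigma^lH)=A^{l-k-i}\qquad(i\ge0).
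\end{equation}
The conjecture asks that each $\cE_n$ be strictified by a bigraded differential algebra.

We will use the action of the stable stems $\pi_*\Sph$ on the homotopy groups of a spectrum.
In the lowest degree it has a categorical meaning.
The fundamental groupoid of a connective spectrum is symmetric monoidal, with invertible objects, and the Hopf element $\eta$ sends the class of an object $x$ to the symmetry of $x\otimes x$, viewed as an element of $\pi_1$~\cite{jo}.
For the spectrum of a chain complex this groupoid is strictly symmetric.

\section{Endomorphisms of an arrow}
\label{sec:arrows}

Let $a\colon X\to Y$ be a morphism in an additive $\infty$-category $\cC$.
The $\infty$-category of arrows in $\cC$ is again additive, so $a$ has a connective endomorphism spectrum $\End_\cC(a)$, with an identity element $1_a\in\pi_0\End_\cC(a)$.
This spectrum is the pullback, in connective spectra, of $\cC(X,X)\to\cC(X,Y)\leftarrow\cC(Y,Y)$.
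Thus for $j\ge 0$ there is an exact sequence
\begin{multline}\label{eq:mv}
\pi_{j+1}\cC(X,X)\oplus\pi_{j+1}\cC(Y,Y)\to\pi_{j+1}\cC(X,Y)\to\pi_j\End_\cC(a)\\
\to\pi_j\cC(X,X)\oplus\pi_j\cC(Y,Y)\to\pi_j\cC(X,Y).
\end{multline}
By the five lemma, $\End_\cC(a)\to\End_{\cC_n}(a)$ is an isomorphism on $\pi_j$ for $j<n$.

\begin{lem}\label{lem:strict}
If $\cC$ has a strictification, then $\theta\cdot1_a=0$ for every morphism $a$ of $\cC$ and every $\theta\in\pi_j\Sph$ with $j>0$.
\end{lem}
\begin{proof}
We may assume that $\cC=B^\oplus$, that $B$ has finite sums, and that $a\in B_0(X,Y)$.
The pullback defining $\End_\cC(a)$ can then be formed in chain complexes.
It is the connective cover of the complex with
$B_j(X,X)\oplus B_j(Y,Y)\oplus B_{j+1}(X,Y)$ in degree $j$ and
\begin{equation}\label{eq:cone}
\partial(x,y,h)=(\partial x,\ \partial y,\ ya-ax-\partial h).
\end{equation}
So $\End_\cC(a)$ is an $H\Z$-module, and $\theta$ maps to zero in $\pi_jH\Z$.
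\end{proof}

Recall that an operation $a\in A^r$ \textbf{detects} $\theta\in\pi_{r-1}\Sph$ if it is nonzero on the bottom cohomology class of the mapping cone $C\theta$.
Thus $\Sq^1$ detects $2$, $\Sq^2$ detects $\eta$, and for odd $p$ the operation $P^1$ detects $\alpha_1\in\pi_{2p-3}\Sph$.

\begin{prop}\label{prop:detect}
Suppose that $a\colon H\to\Sigma^rH$ detects $\theta$, with $r\ge1$.
Then $\theta\cdot 1_a$ is nonzero in $\pi_{r-1}\End_{\cE_n}(a)$ for every $n\ge r$.
\end{prop}
\begin{proof}
Since $r-1<n$, we may compute in $\cE$ instead of $\cE_n$.
Let $F$ be the fibre of $a$.
As $\pi_0\Sigma^rH=0$, the unit of $H$ lifts to a map $i\colon\Sph\to F$.
Taking fibres is an additive functor from arrows of spectra to spectra.
Following it by evaluation at $i$, we obtain a map of spectra $\End_\cE(a)\to F$ that sends $1_a$ to $i$.
It is therefore enough to show that $i\theta\ne0$.
Otherwise $i$ extends over $C\theta$.
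The composite $C\theta\to F\to H$ is then the bottom cohomology class, and it is killed by $a$ because it factors through $F$.
This contradicts the hypothesis.
\end{proof}

\begin{eg}\label{eg:picard}
Take $p=2$ and $a=\Sq^2$.
By~\eqref{eq:pi} and~\eqref{eq:mv}, the spectrum $\End_{\cE_2}(a)$ has $\pi_0$ of order $4$, $\pi_1$ of order $2$, and no other homotopy.
It is therefore a symmetric monoidal groupoid.
The proposition says that the braiding of the object $1_a$ with itself is not the identity.
\end{eg}

\section{Strict models in low orders}
\label{sec:low}

The $p$-local sphere agrees with $H\Z_{(p)}$ below dimension $2p-3$, so for $n<2p-3$ it is formal that $\cE_n$ has some strictification.
We now give a construction that also reaches $n=2p-3$ and provides a finite ground ring.
The method, which is to truncate the Adams resolution and then totalize, is familiar from the theory of synthetic spectra~\cite{gikr,pstragowski}, whose relation to Baues's work was explained by Chua~\cite{chua}.
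We will not need that theory.

Let $H^\bullet$ be the cosimplicial $E_\infty$-ring with $H^m=H^{\wedge(m+1)}$, and put
\[ R_n=\Tot\big(\tau_{\le n}H^\bullet\big). \]

For an $E_\infty$-ring $R$ and an $R$-module $X$, the spectra $\Sigma^k\map_R(X,X)$ form a graded $E_1$-algebra over $R$.
It is the tensor product of $\map_R(X,X)$ with the graded ring spectrum $(\Sph^k)_{k\in\Z}$, and it describes the full subcategory of $R$-modules on the $\Sigma^kX$.
This construction is natural under extension of scalars.
The truncation $\tau_{[0,n]}=\tau_{\le n}\tau_{\ge0}$ is lax symmetric monoidal, so applying it degreewise gives a graded algebra $\mathbb{A}_n(R,X)$ over $\tau_{[0,n]}R$.
In particular, $\cE_n$ is the additive $\infty$-category generated by $\mathbb{A}_n(\Sph,H)$.

\begin{lem}\label{lem:linear}
For every $n$, the graded ring spectrum $\mathbb{A}_n(\Sph,H)$ underlies a graded $R_n$-algebra.
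\end{lem}
\begin{proof}
Extension of scalars gives a cosimplicial graded algebra $\mathbb{A}_n(H^\bullet,H^\bullet\wedge H)$ over $\tau_{\le n}H^\bullet$, coaugmented by $\mathbb{A}_n(\Sph,H)$.
Its totalization is a graded $R_n$-algebra.
In degree $k$, the underlying coaugmented cosimplicial spectrum is obtained by applying the functor $\tau_{[0,n]}\Sigma^k\map(H,-)$ to $H\to H^\bullet\wedge H$.
The multiplication of $H$ splits this last diagram, and split diagrams remain limit diagrams under any functor.
Hence $\mathbb{A}_n(\Sph,H)$ maps to the totalization by an equivalence.
\end{proof}

\begin{thm}\label{thm:positive}
If $n\le2p-3$, then $\cE_n$ is strictified by a bigraded differential algebra over $\Z/p^{n+1}$.
\end{thm}
\begin{proof}
The Bousfield--Kan spectral sequence for $\pi_{t-s}R_n$ has
\[ E_2^{s,t}=\Ext_A^{s,t}(\F_p,\F_p)\quad\text{for }t\le n, \]
and $E_2^{s,t}=0$ for $t>n$.
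It receives a map from the Adams spectral sequence of the sphere, which is the identity on $E_2^{s,t}$ for $t\le n$.
In degrees at most $2p-3$, the algebra $A$ agrees with the exterior algebra on the Bockstein.
So $E_2$ consists of one copy of $\F_p$ in each bidegree $(s,s)$ with $0\le s\le n$, and this copy detects $p^s$.
It follows that $R_n$ is discrete, with $\pi_0R_n=\Z/p^{n+1}$.

For a discrete commutative ring $R$, modules over $HR$ form the derived $\infty$-category of $R$, compatibly with tensor products~\cite[7.1.2.13]{lurie}.
Every $E_1$-algebra in graded $HR$-modules is then represented by a strict algebra in graded chain complexes, by the rectification theorem~\cite[4.1.8.4]{lurie} for the projective model structure.
Apply this to Lemma~\ref{lem:linear} and take the connective cover of the resulting algebra.
\end{proof}

For $n=1$ this recovers the existence part of Baues's theorem.

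\section{Secondary models and Massey products}
\label{sec:massey}

In this section $p=2$.
Let $\cA$ be the linear category whose objects are the integers, with $\cA(k,l)=A^{l-k}$; its left modules are the graded $A$-modules.
By~\eqref{eq:pi}, the homotopy groups of the mapping spaces between the $\Sigma^kH$ form a graded category $\cA[\sigma]$.
Here $\sigma$ is a central element of homological degree $1$, going from each object $k$ to $k+1$.
A \textbf{candidate of order $n$} is a dg-category $B$ whose objects are the integers, with an isomorphism of graded categories
\[ H_{\le n}B\cong\cA[\sigma]/(\sigma^{n+1}). \]
Any strictification of $\cE_n$ yields a candidate, by choosing an object to represent each $\Sigma^kH$.

Let $B$ be a candidate of order at least $1$.
Since $2=0$ in $\cA$, there are chains $u_k\in B_1(k,k)$ with $\partial u_k=2$.
They are unique up to boundaries, because $H_1B(k,k)=0$.
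For $b\in B_i(k,l)$ define
\[ Db=u_l\,b-(-1)^i\,b\,u_k. \]
This is a derivation of degree $1$.
It anticommutes with $\partial$ because $2$ is central, so it acts on homology.
For Baues's algebra it induces the Kristensen derivation of $A$; see~\cite{baues:book}.

\begin{lem}\label{lem:epsilon}
There is an element $\ep=\ep(B)\in\F_2$ such that, at every object,
\[ D\Sq^1=\ep\sigma\qquad\text{and}\qquad D\Sq^2=\ep\sigma\Sq^1. \]
If $B$ comes from a strictification of $\cE_1$, then $\ep=1$.
\end{lem}
\begin{proof}
For degree reasons, the operations with source $k$ satisfy $D\Sq^1=\ep_k\sigma$ and $D\Sq^2=\lambda_k\sigma\Sq^1$ for some scalars $\ep_k,\lambda_k$.
Applying $D$ to $\Sq^1\Sq^1=0$ shows that $\ep_k$ is a constant $\ep$.
Applying it to $\Sq^2\Sq^2=\Sq^1\Sq^2\Sq^1$ gives
\[ \lambda_{k+2}\,\Sq^1\Sq^2+\lambda_k\,\Sq^2\Sq^1=\ep\,(\Sq^1\Sq^2+\Sq^2\Sq^1), \]
so $\lambda_k=\ep$.

Now let $a\in B_0(0,1)$ represent $\Sq^1$.
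In the complex~\eqref{eq:cone} we have $\partial(u_0,u_1,0)=(2,2,Da)$.
If $\ep=0$, then $Da$ is a boundary, and hence so is $2\cdot1_a=(2,2,0)$.
For a strictification of $\cE_1$ this is excluded by Proposition~\ref{prop:detect}.
\end{proof}

Suppose that $f,g,h$ are finite matrices over $\cA$ with $fg=0$ and $gh=0$.
Choose lifts $\tilde f,\tilde g,\tilde h$ over $B_0$, and matrices $e,e'$ over $B_1$ with $\partial e=\tilde f\tilde g$ and $\partial e'=\tilde g\tilde h$.
The classes of the cycles $e\tilde h-\tilde fe'$, for all such choices, form the \textbf{triple Massey product} $\langle f,g,h\rangle$, a set of matrices over $\sigma\cA$.
For a strictification of $\cE_1$ it is the Toda bracket.

\begin{prop}\label{prop:massey}
Two candidates of order $1$ with the same triple Massey products have the same $\ep$.
\end{prop}

The proof takes up the rest of this section.
Let $B$ and $B'$ be the two candidates.
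Truncation changes neither $\ep$ nor the Massey products, so we may assume both are concentrated in degrees $0$ and $1$.
Their Baer difference $C$ has
\[ C_0=B_0\times_{\cA}B_0',\qquad C_1=(B_1\times B_1')/\{(z,z)\mid z\in\sigma\cA\}. \]
It is a candidate of order $1$, where we identify $H_1C$ with $\sigma\cA$ by taking differences.
Making all choices componentwise, we see that $\ep(C)=\ep(B)-\ep(B')$ and that every triple Massey product in $C$ contains zero.
We must prove that $\ep(C)=0$.

Fix a large integer $N$, and restrict $C$ and $\cA$ to the objects $0,\dots,N$.
Then finite-dimensional $\cA$-modules have resolutions by finitely generated free modules, and their Ext groups are the same as over $A$.
Tensoring with the bimodule $\sigma\cA$ is the exact functor $\Sigma$ that raises degrees by one and discards degree $N+1$.

We work in the derived category of left dg-modules over $C$, and write $[X,Y]^s$ for the group of maps $X\to Y[s]$.
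Put $\overline X=\cA\otimes^{L}_CX$.
The triangle of bimodules $\sigma\cA[1]\to C\to\cA$ gives a natural triangle
\begin{equation}\label{eq:triangle}
\Sigma\overline X[1]\to X\to\overline X,
\end{equation}
whose first map induces multiplication by $\sigma$ from $H_0X$ to $H_1X$.
We say that $X$ \textbf{realizes} an $\cA$-module $M$ if $\overline X\simeq M$.
If $X$ realizes $M$ and $Y$ realizes $L$, then~\eqref{eq:triangle} and adjunction give an exact sequence
\begin{multline}\label{eq:les}
\Ext^{s-1}(M,L)\to\Ext^{s+1}(M,\Sigma L)\xrightarrow{\ \iota\ }[X,Y]^s\\
\to\Ext^s(M,L)\to\Ext^{s+2}(M,\Sigma L).
\end{multline}
The third map is $y\mapsto\overline y$, and naturality gives $\iota(z)\circ y=\iota(z\overline y)$ whenever the composite is defined.

The next lemma is a standard piece of obstruction theory; compare~\cite{bj,bks}.

\begin{lem}\label{lem:realize}
Every finite-dimensional $\cA$-module $M$ is realized.
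\end{lem}
\begin{proof}
Let $P_3\to P_2\to P_1\to P_0$ be the beginning of a free resolution of $M$.
The Massey product of these three matrices contains zero, and $C_2=0$.
So we can choose lifts and null-homotopies for which the cycle $e\tilde h-\tilde fe'$ is exactly zero.
These data form a twisted complex, that is, a semifree dg-module $Z$ with $\overline Z=(P_3\to P_2\to P_1\to P_0)$.
Since $H_2\overline Z=0$, the triangle~\eqref{eq:triangle} shows that $\Sigma M\to H_1Z$ is injective.

Let $X=\tau_{\le1}Z$.
The fibre of $Z\to X$ has no homology below degree $2$, so $H_0\overline X=M$ and $H_1\overline X=0$.
By~\eqref{eq:triangle}, $H_2\overline X$ is the kernel of $\Sigma M\to H_1X=H_1Z$, which vanishes, and $H_j\overline X\cong\Sigma H_{j-2}\overline X$ for $j\ge3$.
Thus $\overline X\simeq M$.
\end{proof}

Let $\F(d)$ be the one-dimensional module in degree $d<N$, and choose a realization $S_d$ of it.
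We have $\Ext^s(\F(d),\F(d+t))=\Ext_A^{s,t}(\F_2,\F_2)$.
We need the following facts, due to Adams~\cite{adams}:
\begin{enumerate}
\item $\Ext_A^1$ has a basis of classes $h_i$ with $t=2^i$, dual to the $\Sq^{2^i}$.
\item $\Ext^2_A$ has as a basis the $h_ih_j$ with $i\le j$ and $j\ne i+1$.
\item $h_0h_ih_j\ne0$ when $2\le i\le j-2$.
\end{enumerate}

\begin{lem}\label{lem:two}
Suppose that $\ep(C)=1$.
If $X$ realizes a module and $y\in[X,S_d]^s$, then $2y=\iota(h_0\overline y)$.
\end{lem}
\begin{proof}
By naturality it suffices to treat the identity of $S=S_d$.
By~\eqref{eq:les}, twice the identity is either $\iota(h_0)$ or zero.
Suppose it is zero, and take $S$ to be semifree.
Then there is a $C$-linear map $v$ of degree $1$ with $\partial v+v\partial=2$.
Left multiplication by the $u_k$ is also such a homotopy, although it is not $C$-linear.
The difference $w=u-v$ therefore induces a map $H_0S\to H_1S$ that preserves internal degree, and $wa-aw=Da$ for $a\in C_0$.
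But $H_0S$ lies in degree $d$ and $H_1S$ in degree $d+1$, so this map is zero.
For the generator $x$ of $H_0S$ we get
\[ \sigma x=(D\Sq^1)x=w(\Sq^1x)-\Sq^1w(x)=0. \]
This is absurd, since $\sigma x$ generates $H_1S$ by~\eqref{eq:triangle}.
\end{proof}

So if $\ep(C)=1$, realizing a module should involve lifting its structure constants to $\Z/4$.
We now build a module for which this is impossible.
The use of an incidence configuration to obstruct lifting is a well-known device; see for instance~\cite{vakil}.

\begin{proof}[Proof of Proposition~\ref{prop:massey}]
Suppose that $\ep(C)=1$.
Let $I$ be the set of the fourteen proper nonzero subspaces of $V=\F_2^3$.
For $J\subseteq I$ we define a vector space $V_J$ by
\[ V_\emptyset=V,\qquad V_{\{U\}}=V/U,\qquad V_{\{U,W\}}=V/W\ \text{ if }U\subsetneq W, \]
and $V_J=0$ in all other cases.
The quotient maps, together with zero maps, make this a functor on the subsets of $I$.
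We write $V_{JK}\colon V_J\to V_K$ for its value on $J\subseteq K$.

Choose distinct even integers $e(U)\ge2$ for $U\in I$, put $d_J=\sum_{U\in J}2^{e(U)}$, and take $N>d_I$.
For each $U$ there is a two-dimensional $A$-module, generated in degree $0$, on which $\Sq^{2^{e(U)}}$ acts nontrivially.
The tensor product of these modules has a basis of elements $x_J$ of degree $d_J$, and
\[ a\,x_J=\sum_{K\supseteq J}\lambda_{JK}(a)\,x_K\qquad(a\in A). \]
Let $M=\bigoplus_JV_J$, with $V_J$ in degree $d_J$ and with the action
\[ a\,v=\sum_{K\supseteq J}\lambda_{JK}(a)\,V_{JK}(v)\qquad(v\in V_J). \]
Functoriality of $V_{JK}$ makes $M$ an $A$-module.
By the Cartan formula, when $K=J\sqcup\{U\}$ the operation $\Sq^{2^{e(U)}}$ acts on $V_J$ as $V_{JK}$.
In this situation we call $(J,K)$ an \emph{edge}.

Inspection of binary expansions shows that the even number $d_K-d_J$ is a power of $2$ only when $(J,K)$ is an edge.
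By facts (1) and (2), the groups
\begin{equation}\label{eq:sparse}
\Ext^1\big(\F(d_J),\F(d_K)\big)\qquad\text{and}\qquad\Ext^2\big(\F(d_J),\Sigma\F(d_K)\big)
\end{equation}
therefore vanish unless $(J,K)$ is an edge.
For an edge they are spanned by $h_{e(U)}$ and $h_0h_{e(U)}$, respectively.

Let $M_r$ be the sum of the $V_J$ with $|J|=r$, with trivial action.
Then $M_2$ is a submodule of $M$, and $M_1$ is a submodule of $M/M_2$ with quotient $M_0$.
Let $Y_r$ be the sum of copies of the $S_{d_J}$ that realizes $M_r$, and let $X$ realize $M$.
By~\eqref{eq:sparse} we have $\Ext^2(M_2,\Sigma M)=0$, so by~\eqref{eq:les} the inclusion of $M_2$ lifts to a map $Y_2\to X$.
Its cone $X'$ realizes $M/M_2$.
In the same way the inclusion of $M_1$ lifts to a map $Y_1\to X'$, and there is a map from $Y_0$ to the cone of the latter that lifts the identity of $M_0$.
This last map is an equivalence, by~\eqref{eq:triangle}.
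The two connecting maps now give
\[ f\colon Y_0\to Y_1[1]\qquad\text{and}\qquad g\colon Y_1\to X'\to Y_2[1]. \]
We have $g[1]\circ f=0$, since $Y_0\to Y_1[1]\to X'[1]$ are consecutive maps in a triangle.
The classes $\overline f$ and $\overline g$ classify the corresponding extensions of modules.
So their component along an edge $K=J\sqcup\{U\}$ is $V_{JK}\,h_{e(U)}$.

By~\eqref{eq:les} and~\eqref{eq:sparse}, the only nonzero components of $f$ and $g$ lie along edges.
Consider an edge with $V_K\ne0$.
Then $V_{JK}\ne0$, so $h_{e(U)}$ has a lift $y_{JK}$ to $[S_{d_J},S_{d_K}]^1$.
This group has order $4$, and $2y_{JK}=\iota(h_0h_{e(U)})\ne0$ by Lemma~\ref{lem:two}.
It is thus cyclic, and the component of $f$ or $g$ along the edge is $\widetilde V_{JK}\,y_{JK}$ for a matrix $\widetilde V_{JK}$ over $\Z/4$ that lifts $V_{JK}$.

Now let $U\subsetneq W$ and $K=\{U,W\}$.
The $K$-component of $g[1]\circ f=0$ reads
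\[ \widetilde V_{\{U\}K}\widetilde V_{\emptyset\{U\}}\,y+\widetilde V_{\{W\}K}\widetilde V_{\emptyset\{W\}}\,y'=0, \]
where $y$ and $y'$ are two lifts of $h_{e(U)}h_{e(W)}$ to $G=[S_0,S_{d_K}]^2$.
By Lemma~\ref{lem:two}, $2y=2y'=\iota(h_0h_{e(U)}h_{e(W)})$.
This element is nonzero by fact (3), because $\Ext^1(\F(0),\F(d_K))=0$ makes $\iota$ injective.
The group $G$ is killed by $4$, and $\Z/4$ is self-injective.
So some homomorphism $G\to\Z/4$ sends $y$ to $1$, and it must send $y'$ to $\pm1$.
Hence
\[ \widetilde V_{\{U\}K}\widetilde V_{\emptyset\{U\}}=\pm\,\widetilde V_{\{W\}K}\widetilde V_{\emptyset\{W\}}. \]
Here $\widetilde V_{\{W\}K}$ is a unit, so the kernel of $\widetilde V_{\emptyset\{U\}}$ is contained in that of $\widetilde V_{\emptyset\{W\}}$.

In other words, the seven points of the Fano plane lift to vectors in $(\Z/4)^3$, and its seven lines lift to linear forms, with all incidences preserved.
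Change coordinates so that the lifts of the points $100$, $010$, $001$, $111$ are, up to units, $(1,0,0)$, $(0,1,0)$, $(0,0,1)$, $(1,1,1)$.
The six lines joining these four points force the remaining lifts to be unit multiples of $(1,1,0)$, $(1,0,1)$, $(0,1,1)$.
The seventh line is then a form with odd coefficients $a,b,c$ such that $a+b=a+c=b+c=0$ in $\Z/4$.
This gives $2a=0$, a contradiction.
\end{proof}

\section{Tertiary and higher operations}
\label{sec:main}

We can now decide the conjecture.

\begin{thm}\label{thm:main}
For a prime $p$ and an integer $n\ge0$, the following are equivalent.
\begin{enumerate}
\item $n\le 2p-3$.
\item $\cE_n$ is strictified by a bigraded differential algebra over $\Z/p^{n+1}$.
\item $\cE_n$ is strictified by some dg-category.
\end{enumerate}
\end{thm}
\begin{proof}
Theorem~\ref{thm:positive} says that (1) implies (2), and (2) clearly implies (3).
Suppose that $n\ge2p-2$.
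Take $(a,\theta)=(\Sq^2,\eta)$ if $p=2$, and $(a,\theta)=(P^1,\alpha_1)$ if $p$ is odd.
Then $a$ has degree $2p-2$ and detects $\theta$, so $\theta\cdot1_a\ne0$ in $\End_{\cE_n}(a)$ by Proposition~\ref{prop:detect}.
Since $\theta$ has positive degree, Lemma~\ref{lem:strict} shows that (3) fails.
\end{proof}

For $p=2$ this proof compares the braiding of Example~\ref{eg:picard} with that of a strictly symmetric groupoid.
There is a second proof at this prime which asks much less of the model, as promised in Remark~\ref{rmk:form}.

\begin{thm}\label{thm:brackets}
Let $p=2$.
There is no dg-category $B$ with $H_{\le2}B\cong\cA[\sigma]/(\sigma^3)$ whose triple Massey products are the Toda brackets of matrices of Steenrod operations.
\end{thm}
\begin{proof}
Suppose $B$ is one.
By Theorem~\ref{thm:positive} there is a strictification of $\cE_1$, and it has the same triple Massey products as $B$.
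So $\ep(B)=1$, by Lemma~\ref{lem:epsilon} and Proposition~\ref{prop:massey}.
The class $D\sigma$ lies in $H_2B(k,k+1)=A^{-1}=0$.
Therefore
\[ D^2\Sq^2=D(\sigma\Sq^1)=\sigma^2\ne0. \]
On the other hand, the definition of $D$ gives $D^2b=u_l^2\,b-b\,u_k^2$ for $b\in B(k,l)$.
Each $u_k^2$ is a cycle, since $\partial(u_k^2)=2u_k-2u_k$, and it is a boundary, since $H_2B(k,k)=A^{-2}=0$.
So $D^2$ vanishes on $H_0B$, a contradiction.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:linear} holds for every $n$, so it provides a substitute for the conjecture in which $\Z/p^{n+1}$ is replaced by the ring spectrum $R_n$.
For $p=2$, the spectral sequence in the proof of Theorem~\ref{thm:positive} shows that $R_2$ has $\pi_0=\Z/8$, $\pi_1=\Z/2$ generated by $\eta$, and no other homotopy.
The tertiary operations are thus linear over a symmetric monoidal groupoid with a nontrivial braiding, and Example~\ref{eg:picard} shows that this braiding acts nontrivially.
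\end{rmk}

\begin{rmk}
The obstruction is not special to ordinary cohomology.
Let $E$ be a connective spectrum with maps $\Sph\to E\to H$ whose composite is the unit.
Suppose that an operation $E\to\Sigma^{2p-2}E$ covers $P^1$, or $\Sq^2$ if $p=2$.
The proof of Proposition~\ref{prop:detect} applies to this operation, so for $n\ge 2p-2$ the $n$-truncated category of $E$-operations has no strictification.
This includes $E=MU$ and $E=BP$, for which $E^*E\to H^*E$ is surjective.
\end{rmk}

\begin{rmk}
We have not proved an analogue of Theorem~\ref{thm:brackets} at odd primes.
There the obstruction first appears in $\cE_{2p-2}$, and we do not know how to express it using Toda brackets alone.
\end{rmk}

\end{document}
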